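\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Notation}{Notation and Conventions}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\kc}{\overline{k}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Cylinders in Du Val del Pezzo surfaces]{Cylinders in Du Val del Pezzo surfaces of Picard rank one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawahara determined which Du Val del Pezzo surfaces of Picard rank one over a field of characteristic zero contain a cylinder, and thereby which canonical del Pezzo fibrations have a vertical cylinder. We give a short proof of the complete result, without the classification of weak del Pezzo surfaces. Cylinders are excluded by one elementary inequality for the associated pencil. In degree at most four, they are constructed directly from the equations of the surface.
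\end{abstract}

\maketitle

Throughout, $k$ is an arbitrary field of characteristic zero, $\kc$ is an algebraic closure, and $G:=\mathrm{Gal}(\kc/k)$.

\section{Introduction}\label{s1}

A \emph{cylinder} in a variety over $k$ is a non-empty open subset of the form $\bA^1_k\times Z$. A dominant morphism has a \emph{vertical} cylinder, that is, one whose affine lines lie in fibers, exactly when its generic fiber contains a cylinder over the function field of the base \cite[Lemma 3]{DK18}. Dubouloz and Kishimoto showed that a smooth del Pezzo surface of Picard rank one contains a cylinder if and only if it has a rational point and degree at least $5$ \cite[Theorem 1]{DK18}. For del Pezzo fibrations with canonical singularities, the corresponding question is:

\begin{prob}
Decide which singular del Pezzo surfaces over $k$ with Du Val singularities and Picard rank one contain a cylinder.
\end{prob}

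Sawahara \cite{Saw24} solved this problem by the next three theorems. In them, $S$ is such a surface and $d$ is its degree. The names of the singularities are recalled in Definitions \ref{types} and \ref{prime}.

\begin{thm}\label{high}
If $d\ge5$, then $S$ contains a cylinder.
\end{thm}

\begin{thm}\label{middle}
If $d=3$ or $4$, then $S$ contains a cylinder exactly when it has a $k$-rational singular point which is not of type $A_1^{++}$.
\end{thm}

\begin{thm}\label{low}
Let $d\le2$. Call a singular point of $S_{\kc}$ \emph{small} or \emph{large} if its type appears in the corresponding column below:
\[
\begin{array}{c|c|c}
 &\text{small}&\text{large}\\ \hline
d=2&A_1&A_6,\ A_7,\ D_4,\ D_5,\ D_6,\ E_6,\ E_7\\
d=1&A_1,\ A_2,\ A_3,\ D_4&A_8,\ D_6,\ D_7,\ D_8,\ E_7,\ E_8
\end{array}
\]
\begin{enumerate}
\item If there is a large point, then $S$ contains a cylinder.
\item If there is a point of type $(A_{9-2d})''$, then $S$ contains a cylinder exactly when this point is not of type $A_{9-2d}^{++}$.
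\item If all singular points are small, then $S$ contains no cylinder.
\item In all other cases, $S$ contains a cylinder exactly when it has a $k$-rational singular point of type $A_n^-$, $D_n^-$ or $E_n^-$.
\end{enumerate}
\end{thm}

The proof in \cite{Saw24} goes through the types of weak del Pezzo surfaces, decides which are compatible with Picard rank one, and finds suitable $(-1)$-curves on each. It also uses the non-existence theorem and some constructions of Cheltsov, Park and Won \cite{CPW16}, and results on conic bundles from \cite{Saw23}. The proof given here needs none of these. It works at one singular point at a time and has two main ingredients.

The first is the inequality
\[
L^2<(L\cdot C)(-K\cdot L-L\cdot C)
\]
on a smooth surface, where $L$ is the closure of a general affine line of a cylinder and $C$ is a smooth boundary curve meeting $L$ (Proposition \ref{ineq}). The second is a normal form shared by the degrees $1$ and $2$ (Lemma \ref{normal}), in which the cylinders are visible.

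Several ideas come from earlier work. The method of excluding a cylinder by examining the base point of its pencil is that of \cite{DK18,Saw24}, where Corti's inequality \cite[Theorem 3.1]{Cor00} is applied. That this method also yields Theorem \ref{low}(3) is recorded, as a known result, in \cite[Theorem 1.1]{LNS26}. Our inequality amounts to Corti's for one boundary curve with optimal coefficients, and we prove it by the usual induction on blow-ups (cf.\ \cite[Lemma 2.3]{LNS26}). In this form it leaves no parameters to choose, and it covers the points $A_{6-2d}^+$, for which \cite{Saw24} needs a separate argument. The divisors against which we test $L$, and the idea of Lemma \ref{chain}, appear in \cite[\S\S3--5]{Saw24}; see also \cite[\S3]{CPW16}. Projection from a double point is classical (see \cite{CT88}), and the cylinders of Lemma \ref{models} are well known. For $d=1$, the normal form is obtained by the first steps of Tate's algorithm \cite{Tat75}. A cylinder given by an equation on the surface of type $A_5+A_2$, and a chart computation like the one in Lemma \ref{square}, can be found in \cite{DKKW26}.

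The article is arranged as follows. In \S\ref{s2} we collect standard facts and prove the inequality. Theorems \ref{high} and \ref{middle} are proved in \S\ref{s3}. The normal form is derived in \S\ref{s4} and used in \S\ref{s5} to prove Theorem \ref{low}. Two examples are given in \S\ref{s6}.

\begin{Notation}\leavevmode
\begin{itemize}
\item $S$: a del Pezzo surface over $k$ of Picard rank one with Du Val singularities. As in \cite{Saw24}, it is understood not to be smooth.
\item $\sigma:\wS\to S$: the minimal resolution; $K:=K_{\wS}$ and $d:=K^2$. Curves and divisor classes on $\wS$ are taken over $\kc$.
\item A quadratic form over $k$ is \emph{isotropic} if it has a non-trivial zero over $k$. In particular, degenerate forms are isotropic.
\end{itemize}
\end{Notation}

\section{Preliminaries}\label{s2}

\subsection{Du Val singularities}

Let $p$ be a $k$-rational Du Val point and $N$ its exceptional set on the minimal resolution. In type $A_n$, we number the components $M_1,\dots,M_n$ of $N_{\kc}$ along the chain. For odd $n$, we call $M_{(n+1)/2}$ the \emph{central curve}.

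\begin{defin}[{\cite{Saw24}}]\label{types}
We say that $p$ is \emph{split}, or of type $A_n^-$, $D_n^-$, $E_n^-$, if it is not of type $A_1$ and $G$ preserves each component of $N_{\kc}$. A non-split point of type $A_n$ with $N(k)=\emptyset$ is of type $A_n^{++}$. The other non-split points are of type $A_n^+$, $D_n^+$, $E_n^+$.
\end{defin}

Thus $A_1$ counts as non-split. At any non-split point of type $A_n$, some element of $G$ sends each $M_i$ to $M_{n+1-i}$. If $n$ is odd, every $k$-point of $N$ therefore lies on the central curve. If $n$ is even, the middle node is a $k$-point, so $A_n^{++}$ does not occur.

\begin{defin}\label{prime}
For $d\le2$, a point of type $A_{9-2d}$ on $S$ is of type $(A_{9-2d})'$ if some $(-1)$-curve meets its central curve, and of type $(A_{9-2d})''$ otherwise.
\end{defin}

\begin{lem}\label{local}
Let $q$ be the quadratic part of a formal equation of $p$ in three variables over $k$.
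\begin{enumerate}
\item The rank of $q$ is $3$ in type $A_1$, is $2$ in type $A_n$ with $n\ge2$, and is $1$ otherwise. In rank $2$, the point is split if and only if $q$ factors over $k$. The form $q$ is isotropic if and only if $p$ is not of type $A_1^{++}$.
\item Adding terms of higher weight to a quasi-homogeneous equation of a Du Val point does not change its type over $\kc$. In particular, for $\lambda\mu\ne0$,
\[
w^2=\lambda v^2+\mu x^{n+1}+(\text{terms of higher weight in }x,v)
\]
has type $A_n$. For odd $n$, its central curve is the conic $w^2=\lambda v^2+\mu t^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions about the type over $\kc$ are classical; see \cite{BW79,Dur79}. The blow-up of $p$ is dominated by the minimal resolution, and its exceptional curve is the conic $q=0$. This conic is $M_1$ in rank $3$, and the image of $M_1\cup M_n$ in rank $2$. This gives (1). In (2), for $n\ge3$ the blow-up $(v,w)\mapsto(xv,xw)$ gives an equation of the same shape with $n-2$ in place of $n$, and with the same central curve. So the last claim reduces to $n=1$.
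\end{proof}

\subsection{Weak del Pezzo surfaces}

We use the following standard facts; see \cite[Chapter 8]{Dol12} and \cite{HW81}. The third holds over $k$ because the anticanonical ring commutes with field extension.

\begin{enumerate}
\item[(W1)] Every negative curve on $\wS$ is a $(-1)$-curve or a $(-2)$-curve, and $\sigma$ contracts exactly the latter. For $d\le2$, the $(-2)$-curves are the simple roots of a subsystem of $E_{9-d}$. So there are at most $9-d$ of them, and $D_7$ does not occur for $d=2$.
\item[(W2)] If $-K\cdot D\ge0$, then $h^0(D)\ge1+\frac12(D^2-K\cdot D)$. A nef class $F$ with $F^2=0$ and $-K\cdot F=2$ is the fiber class of a $\bP^1$-fibration on $\wS_{\kc}$.
\item[(W3)] $S$ is an intersection of two quadrics in $\bP^4$ if $d=4$, and a cubic in $\bP^3$ if $d=3$. If $d\le2$ and $r:=4-d$, then $S$ is a hypersurface $w^2=\Phi(x,y,z)$ of degree $2r$ in $\bP(1,1,r-1,r)$. In each case $\mathcal O(1)$ is anticanonical. For $d=1$, the form $\Phi$ is monic of degree $3$ in $z$, and the point $x=y=0$ is smooth on $S$.
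\end{enumerate}

Since a multiple of any $G$-invariant class is defined over $k$, the assumption on the Picard rank reads:

\begin{enumerate}
\item[(R)] A $G$-invariant $\bQ$-divisor class on $\wS$ orthogonal to all $(-2)$-curves is a multiple of $K$.
\end{enumerate}

\subsection{Cylinders and their pencils}

\begin{lem}\label{models}
Each of the following surfaces over $k$ contains a cylinder:
\begin{enumerate}
\item an integral surface $g(t)y=f(t,w)$ in $\bA^3$;
\item an integral quadric in $\bA^3$ whose equation has isotropic quadratic part;
\item $\bP^2\setminus\{q=0\}$, where $q\ne0$ is an isotropic quadratic form.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), if $g\neq0$, then the open set $g(t)\ne0$ is $\Spec k[t,g^{-1}][w]$. If $g=0$, the surface is the product of a curve and the $y$-line. In (2), choose linear coordinates in which $y^2$ does not occur. The coefficient of $y$ has degree at most one, so a further linear change leads to (1). In (3), we can write $q=\varepsilon x_0x_2+q'(x_0,x_1)$ with $\varepsilon\in\{0,1\}$. The open set $x_0q\ne0$ is $\Spec k[x_1,q'(1,x_1)^{-1}][x_2]$ if $\varepsilon=0$, and $\Spec k[q^{\pm1}][x_1]$ if $\varepsilon=1$.
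\end{proof}

Let $U\simeq\bA^1\times Z$ be a cylinder in a smooth projective rational surface $V$ over $\kc$. The projection to $Z$ defines a pencil whose general member $L$ is the closure of an affine line. So $L\setminus U$ is a single point, at which $L$ has a single branch. If the pencil has a base point, it is this point. Otherwise $L$ is a general fiber of a $\bP^1$-fibration. As the characteristic is zero, we then have
\begin{equation}\label{free}
L^2=0,\qquad -K_V\cdot L=2,\qquad L\cdot C\le1\ \text{ for every irreducible curve }C\subset V\setminus U.
\end{equation}

\begin{prop}\label{ineq}
Put $\delta:=-K_V\cdot L$. Then:
\begin{enumerate}
\item $L^2<\delta^2/4$.
\item If $C\subset V\setminus U$ is a smooth irreducible curve with $\alpha:=L\cdot C>0$, then $L^2<\alpha(\delta-\alpha)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{free}, we may assume that there is a base point $o$. Let $m$ be the multiplicity of $L$ at $o$. Any $C$ as in (2) passes through $o$, so $\alpha\ge m$. We claim that
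\begin{equation}\label{claim}
L^2<m(\delta-m),\qquad\text{and}\qquad \alpha\le\delta-m\ \text{ for every such }C.
\end{equation}
Both assertions follow from this, by concavity of $t\mapsto t(\delta-t)$.

We prove the claim by induction on $L^2$. Blow up $o$, with exceptional curve $E$, and mark the new data with primes. Then
\[
L'^2=L^2-m^2,\qquad \delta'=\delta-m,\qquad L'\cdot E=m,\qquad L'\cdot C'=\alpha-m.
\]
If the new pencil has no base point, \eqref{free} gives $m=1$, $L^2=1$, $\delta=3$ and $\alpha\le2$, as required.

Otherwise, let $m'$ be the multiplicity at the new base point. By induction, (2) holds for $E$. It reads $L^2-m^2<m(\delta-2m)$, which is the first half of \eqref{claim}. The curves $E$ and $C'$ are transversal, so the single branch of $L'$ outside $U$ is not tangent to both. Hence $\min(m,\alpha-m)\le m'$. By induction, $\max(m,\alpha-m)\le\delta'-m'$. The sum of these two inequalities is $\alpha\le\delta-m$.
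\end{proof}

Now suppose that $S$ contains a cylinder $U\simeq\bA^1_k\times Z$. The curve $Z$ is normal, so $U$ is smooth and lifts to $\wS$. Let $L\subset\wS_{\kc}$ be as above. Its class is nef and $G$-invariant, so $\sigma(L)$ is ample. Hence any two general curves $\sigma(L)$ meet, necessarily at their unique points outside $U_{\kc}$. They therefore share one point $p$, which is $k$-rational by uniqueness. We call $p$ the \emph{vertex} of $U$.

The curve $L$ meets only $(-2)$-curves lying over $p$. By (R),
\begin{equation}\label{class}
L\equiv-aK-B,\qquad \delta=da,\qquad L^2=da^2+B^2,
\end{equation}
where $a>0$ and $B$ is a $\bQ$-linear combination of the $(-2)$-curves over $p$. If $p$ is singular, the $(-2)$-curves met by $L$ form a $G$-stable set. As they all contain the point $L\setminus U_{\kc}$, this set consists of \emph{one curve or two adjacent curves}.

\begin{lem}\label{singular}
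If $d\le4$, then the vertex is a singular point of $S$.
\end{lem}

\begin{proof}
Otherwise $B=0$, and Proposition \ref{ineq}(1) gives $da^2<d^2a^2/4$.
\end{proof}

\begin{lem}\label{chain}
Suppose that the vertex $p$ is non-split of type $A_n$. Put
\[
l:=\lceil n/2\rceil,\qquad \Delta:=\sum_{i=1}^n\min(i,n+1-i)M_i.
\]
Then $\Delta^2=-2l$ and $B=b\Delta$ with $b>0$. Moreover, $L\cdot M_l=2b$ for odd $n$, and $L\cdot M_l=L\cdot M_{l+1}=b$ for even $n$. If $p$ is of type $A_n^{++}$, then $d(n+1)=16$.
\end{lem}

\begin{proof}
By symmetry, $L$ meets only $M_l$ if $n$ is odd. If $n$ is even, it meets only $M_l$ and $M_{l+1}$, with equal intersection numbers. The number $-\Delta\cdot M_i$ is $2$, respectively $1$, on these curves and $0$ on the others. This proves all but the last claim. In type $A_n^{++}$, the number $n$ is odd. The pencil has no base point on $\wS$, since this would be a $k$-point over $p$. So \eqref{free} gives $da=2$, $2b=1$ and $0=L^2=4/d-(n+1)/4$.
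\end{proof}

\section{Degree at least $3$}\label{s3}

\subsection{Proof of Theorem \ref{high}}

Either $\wS_{\kc}\simeq\bF_2$, or $5\le d\le7$ and $\wS_{\kc}$ is the blow-up of $\bP^2$ at $9-d$ points, possibly infinitely near. In the second case, let $e_0,e_1,\dots,e_{9-d}$ be the usual basis of the Picard group. Every $(-1)$-curve has class $e_i$ or $e_0-e_i-e_j$, and every $(-2)$-curve has class $e_i-e_j$ or $e_0-e_i-e_j-e_m$, with distinct positive indices.

Let $F_1,\dots,F_\nu$ be all the classes with $F^2=0$ and $-K\cdot F=2$. They are the $e_0-e_i$, together with $2e_0-e_1-\dots-e_4$ if $d=5$. On $\bF_2$ they are the fiber class and its sum with the negative section. These lists show the following:
\begin{itemize}
\item $\nu\in\{2,3,5\}$ is prime, and $F_i\cdot F_j=1$ for $i\ne j$.
\item Each $F_i$ is effective and non-negative on all $(-1)$-curves.
\item Each $(-2)$-curve has class $F_i-F_j$, except for the class $e_0-e_1-e_2-e_3$ when $d=6$, which is orthogonal to every $F_i$.
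\end{itemize}

Draw an arrow $i\to j$ whenever $F_i-F_j$ is the class of a $(-2)$-curve. Two arrows with the same source or the same target would give distinct curves with intersection number $-1$. A cycle would give curves whose classes add up to zero. So the graph is a disjoint union of directed paths, and $G$ permutes them.

Let $I$ be the set of indices in one orbit of paths. By (R), $\sum_{i\in I}F_i$ is a multiple of $K$, so its intersection number with $F_j$ is independent of $j$. This number is $|I|-1$ for $j\in I$ and $|I|$ for $j\notin I$. Hence $I$ contains every index, and all paths have the same length. As $\nu$ is prime, either there is a single path or there are no arrows.

Suppose that there is a single path, and let $F$ be the class at its end. Then $F\cdot M=1$ for the curve $M$ given by the last arrow, and $F$ is orthogonal to the other $(-2)$-curves. So $F$ is nef, and by (W2) it defines a $\bP^1$-fibration with section $M$. Both $F$ and $M$ are $G$-invariant. Thus the fibration, viewed as a retraction $\wS\to M$, is defined over $k$. Its generic fiber is a conic with a rational point. Over a small open set $Z\subset M$ it is therefore $\bP^1_k\times Z$, with $M$ at infinity and with no other $(-2)$-curve. Removing $M$ leaves a cylinder in $S$.

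Suppose that there are no arrows. Since $S$ is singular, $d=6$ and the only $(-2)$-curve is $M\sim e_0-e_1-e_2-e_3$. So $\wS_{\kc}$ is the blow-up of three distinct collinear points. Its only $(-1)$-curves are $e_1,e_2,e_3$, because $(e_0-e_i-e_j)\cdot M<0$. Contracting them over $k$ gives a form of $\bP^2$ in which $M$ becomes a line defined over $k$. This form is thus $\bP^2_k$, and the complement of the line gives $\bA^2_k\subset S$. \qed

\subsection{Proof of Theorem \ref{middle}}

By Lemmas \ref{singular} and \ref{chain}, the vertex of a cylinder is a $k$-rational singular point not of type $A_1^{++}$.

Conversely, let $p=[0:\dots:0:1]$ be such a point. If $d=3$, the equation of $S$ is
\[
x_3\,q(x_0,x_1,x_2)=f(x_0,x_1,x_2),
\]
and $q$ is isotropic by Lemma \ref{local}(1). The open set $q\ne0$ of $S$ is isomorphic to $\bP^2\setminus\{q=0\}$, so Lemma \ref{models}(3) applies.

If $d=4$, the tangent space at $p$ has dimension three, so the equations can be written as
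\[
x_0x_4=q_1(x_0,\dots,x_3),\qquad q_2(x_0,\dots,x_3)=0.
\]
The quadratic part of the singularity is $q_2(0,x_1,x_2,x_3)$, which is again isotropic. The open set $x_0\ne0$ is the affine quadric $q_2(1,x_1,x_2,x_3)=0$, so Lemma \ref{models}(2) applies. \qed

\section{Equations at a singular point}\label{s4}

From now on, $d\le2$ and $r:=4-d$. Note that $d(r-1)=2$ and $9-2d=2r+1$. In this section, $p$ is a $k$-rational singular point of $S$ which is not small.

\subsection{The normal form}

\begin{lem}\label{normal}
There are coordinates as in {\rm(W3)} in which $p=[0:1:0:0]$ and $S$ is given by
\begin{equation}\label{nf}
w^2=\lambda\phi^2y^2+g(x,z)\,y+h(x,z),\qquad\lambda\in k,
\end{equation}
where either $\phi=z$, or $d=1$ and $\phi=x^2$.
\end{lem}

\begin{proof}
At a singular point $w=0$. So a linear change, followed for $d=1$ by a substitution $z\mapsto z+cy^2$, moves $p$ to $[0:1:0:0]$. Then $f:=\Phi(x,1,z)$ has order at least two. Its quadratic part $Q$ is degenerate, since $p$ is not of type $A_1$. If $d=2$, a linear change of $x,z$ gives $Q=\lambda z^2$, and we are done.

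Let $d=1$, and give $x,z$ the weights $1,2$. We must arrange that the part of $f$ of weight at most $4$ is $\lambda z^2$ or $\lambda x^4$. If $Q$ were a non-zero multiple of $x^2$, the term $z^3$ would make $p$ of type $A_2$. So after a substitution $z\mapsto z+cxy$, the form $Q$ is a multiple of $z^2$.

Suppose that $Q=\lambda z^2\ne0$. Then $x^3$ does not occur in $f$, since $p$ is not of type $A_2$. The part of weight at most $4$ is now a quadratic form in $z$ and $x^2$. It is degenerate, since $p$ is not of type $A_3$. A substitution $z\mapsto z+cx^2$ turns it into $\lambda z^2$.

Suppose that $Q=0$. The cubic part of $f$ contains $z^3$, and it has a repeated factor since $p$ is not of type $D_4$. A substitution $z\mapsto z+cxy$ makes it divisible by $z^2$. The only monomial of weight at most $4$ that can remain is $x^4$.
\end{proof}

By Lemma \ref{local}(1), $p$ is of type $A_n$ exactly when $\phi=z$ and $\lambda\ne0$. In that case, $p$ is split exactly when $\lambda$ is a square in $k$.

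\begin{lem}\label{nonsquare}
Suppose that $\lambda$ is not a square in $k$. Then $S$ has no split singular point. If $\phi=x^2$, then $p$ is of type $D_5^+$ or $E_6^+$.
\end{lem}

\begin{proof}
We first consider $p$ itself, for which only the case $\phi=x^2$ remains. The local equation is
\[
w^2=z^3+\mu xz^2+\lambda x^4+x^2\psi,\qquad\psi\in(xz,z^2,x^3).
\]
For $\mu\ne0$ this has type $D_5$ (give $x,z$ the weights $2,3$), and for $\mu=0$ type $E_6$ (weights $3,4$). The blow-up $(z,w)\mapsto(xz,xw)$ produces a singular $k$-point with quadratic part $w^2-\lambda x^2$. By Lemma \ref{local}(1), $G$ exchanges two exceptional curves over it. So $p$ is not split.

Let $p'\ne p$ be a $k$-rational singular point not of type $A_1$. Then $(x,z)\ne(0,0)$ at $p'$. If $d=1$, we even have $x\ne0$, because the section $x=0$ is a Weierstrass cubic singular only at $p$. So $p'$ lies in the chart $x=1$ or, for $d=2$, in the chart $z=1$. After translating $p'$ to the origin, the chart has an equation
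\[
w^2=\lambda\phi_1(t)^2y^2+t\,g_1(t)\,y+t^2h_1(t).
\]
The quadratic part $\lambda\phi_1(0)^2y^2+g_1(0)ty+h_1(0)t^2$ of the right side is degenerate. If $\phi_1(0)=0$, then $g_1(0)=0$, so $t^2$ divides the right side. This contradicts normality. Hence the quadratic part is $\lambda$ times the square of a non-zero linear form over $k$, and $p'$ is not split.
\end{proof}

\subsection{Points of type $A_n$}

Let $\phi=z$ and $\lambda\ne0$. Write $g=cx^{2r-1}+2\lambda ex^rz+z^2\ell(x,z)$, where $c,e\in k$ and $\ell$ has degree one. The substitution $y\mapsto y-\ell/(2\lambda)$ removes $\ell$. With a new $h$, the equation becomes
\begin{equation}\label{nfA}
w^2=\lambda v^2+cx^{2r-1}y+h,\qquad v:=yz+ex^r,\qquad h=\sum_jh_jx^{2r-(r-1)j}z^j.
\end{equation}
Here $0\le j\le4$ for $d=2$, while $0\le j\le3$ and $h_3=1$ for $d=1$.

\begin{lem}\label{long}
Suppose that $p$ is non-split, and of type $(A_{2r+1})''$ or of type $A_n$ with $n\ge2r+2$. Then $c=h_0=h_1=0$. Unless $p$ is of type $A_{2r+1}^{++}$, the form $q(w,v,t):=w^2-\lambda v^2-h_2t^2$ is isotropic.
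\end{lem}

\begin{proof}
In the chart $y=1$ we use the coordinates $x,v,w$, so that $z=v-ex^r$, and apply Lemma \ref{local}(2). If $c\ne0$, the type is $A_{2r-2}$. If $c=0$ and $h_0\ne0$, it is $A_{2r-1}$. Hence $c=h_0=0$.

Suppose that $e=0$. Then $h_1\ne0$ by normality. The leading part of the equation is $w^2=\lambda v^2+h_1x^{r+1}v$, which has type $A_{2r+1}$. The surface contains the curve $\{z=w=0\}\simeq\bP^1_k$, which has anticanonical degree one and passes through $p$. Its proper transform is a $(-1)$-curve by adjunction. It contains a $k$-point over $p$, so it meets the central curve. Thus $p$ is of type $(A_{2r+1})'$, contrary to the assumption.

Hence $e\ne0$. Let $j\ge1$ be the least index with $h_j\ne0$; it exists because $S_{\kc}$ is irreducible. The leading part is
\[
w^2=\lambda v^2+h_j(-e)^jx^{2r+j},
\]
which has type $A_{2r+j-1}$. So $j\ge2$. If $j\ge3$, then $q$ is degenerate. If $j=2$, the central curve is the conic $w^2=\lambda v^2+h_2e^2t^2$, which has a $k$-point unless $p$ is of type $A_{2r+1}^{++}$.
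\end{proof}

\section{Degree at most $2$}\label{s5}

Call a $k$-rational singular point of $S$ \emph{admissible} if it satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] it is large;
\item[(b)] it is of type $(A_{2r+1})''$ and not of type $A_{2r+1}^{++}$;
\item[(c)] it is split and not small.
\end{enumerate}
We show that $S$ contains a cylinder if and only if it has an admissible point, and then deduce Theorem \ref{low}.

\subsection{The vertex of a cylinder}

\begin{prop}\label{necessary}
The vertex $p$ of any cylinder in $S$ is admissible.
\end{prop}

\begin{proof}
By Lemma \ref{singular}, $p$ is singular. By Lemma \ref{chain}, it is not of type $A_{2r+1}^{++}$, since $d(2r+2)$ is $8$ or $12$. It remains to exclude two cases:
\begin{enumerate}
\item[(i)] $p$ is non-split of type $A_n$ with $(d,n)\ne(1,2)$, and either $n\le2r$ or the type is $(A_{2r+1})'$;
\item[(ii)] $d=1$, and $p$ is of type $A_2$, $A_3$, $D_4$, $D_5^+$ or $E_6^+$.
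\end{enumerate}

\emph{Case} (i). With the notation of Lemma \ref{chain}, we have $L^2=da^2-2lb^2$. Put $\xi:=a/b$. Proposition \ref{ineq}(2) for $C=M_l$ becomes
\begin{equation}\label{upper}
d\xi(\xi-2)<2(l-2)\quad(n\text{ odd}),\qquad\quad d\xi(\xi-1)<2l-1\quad(n\text{ even}).
\end{equation}
On the other hand, by (W2) the divisor $D:=-(r-1)K-\Delta$ satisfies
\[
h^0(D)\ge r-l+1,\qquad L\cdot D=2b(\xi-l).
\]
Since $L$ is nef, $\xi\ge l$ whenever $n\le2r$. The same bound holds in type $(A_{2r+1})'$: a $(-1)$-curve $E$ meeting $M_l$ gives $0\le L\cdot E\le a-lb$. Each possibility now contradicts \eqref{upper}.
\begin{itemize}
\item If $n=1$, then $d\xi(\xi-2)\ge-d\ge-2$.
\item If $n\ge3$ is odd, then $\xi\ge l\ge2$, so $d\xi(\xi-2)\ge2(l-2)$.
\item If $n=2r$, then $d\xi(\xi-1)\ge dr(r-1)=2l$.
\item The only other even value is $n=2r-2$, where $dl=2$. Here $h^0(D)\ge2$, so some member of $|D|$ passes through the base point $M_l\cap M_{l+1}$. The multiplicity of $L$ there is $b$, because its branch is not tangent to both curves. Hence $L\cdot D\ge b$, that is, $\xi\ge l+\frac12$. So $d\xi(\xi-1)\ge d(l^2-\frac14)>2l-1$.
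\end{itemize}

\emph{Case} (ii). Let $\Theta$ be the fundamental cycle of $p$. Since $\Theta^2=-2$, the class $-K-\Theta$ is effective by (W2). So $a\ge L\cdot\Theta$.

Choose adjacent curves $M,M'$ over $p$ such that $L$ meets no other $(-2)$-curve. In types $D_5^+$ and $E_6^+$, the curve $L$ misses the two arms exchanged by $G$, so we take $M,M'$ outside these arms. Put $\alpha:=L\cdot M$ and $\beta:=L\cdot M'$, and let $\theta,\theta'$ be the coefficients of $M,M'$ in $\Theta$. Then
\[
\delta=a\ge\theta\alpha+\theta'\beta,\qquad L^2=a^2+B^2.
\]
The inverse Cartan matrices give the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
\text{Type}&\text{Position of }M,\ M'&(\theta,\theta')&-B^2\\ \hline
A_3&\text{middle, end}&(1,1)&\alpha^2+\alpha\beta+\frac34\beta^2\\
D_4,\ D_5&\text{end of a longest arm, its neighbor}&(1,2)&\alpha^2+2\alpha\beta+2\beta^2\\ \hline
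A_2&\text{the two curves}&(1,1)&\frac23(\alpha^2+\alpha\beta+\beta^2)\\
D_5&\text{inner curve of the long arm, branch}&(2,2)&2\alpha^2+4\alpha\beta+3\beta^2\\
E_6&\text{short arm, branch}&(2,3)&2\alpha^2+6\alpha\beta+6\beta^2
\end{array}
\]
In the last three rows, and in the first two when $\alpha=0$, comparison of coefficients gives $-B^2\le\frac34(\theta\alpha+\theta'\beta)^2\le\frac34a^2$. So $L^2\ge a^2/4$, contrary to Proposition \ref{ineq}(1). In the first two rows with $\alpha>0$, we have
\[
-B^2\le\alpha^2+(\alpha+\theta'\beta)\,\theta'\beta\le\alpha^2+a(a-\alpha).
\]
So $L^2\ge\alpha(a-\alpha)$, contrary to Proposition \ref{ineq}(2).
\end{proof}

\subsection{Construction of cylinders}

\begin{lem}\label{square}
If $S$ has an equation \eqref{nf} in which $\lambda$ is a square in $k$, possibly zero, then $S$ contains a cylinder.
\end{lem}

\begin{proof}
If $\lambda=0$, the chart $x=1$ is $g(1,z)y=w^2-h(1,z)$, and Lemma \ref{models}(1) applies. Otherwise, rescale $y$ so that $\lambda=1$. If $\phi=x^2$, the chart $x=1$ is
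\[
(w-y-g/2)(w+y+g/2)=h-g^2/4.
\]
Taking $z$ and the two factors as coordinates, we can apply the same lemma.

If $\phi=z$, we use \eqref{nfA}. Replace $w$ by the coordinate $u:=w-v$, and put $s:=2uz-cx^{2r-1}$. The equation becomes
\[
sy=h-u^2-2ex^ru.
\]
After inverting $s$ and $z$, we can eliminate $y$ and then $u$. The homogeneous coordinate ring of $S$ thus localizes to $k[x,z^{\pm1},s^{\pm1}]=k[x,z^{\pm1},\tau^{\pm1}]$, where $\tau:=s/z^2$ has degree $(2r-1)-2(r-1)=1$. Taking the part of degree zero, we get
\[
S\cap\{sz\ne0\}=\Spec k\bigl[x/\tau,\ (z/\tau^{r-1})^{\pm1}\bigr]\simeq\bA^1_k\times(\bA^1_k\setminus\{0\}).\qedhere
\]
\end{proof}

\begin{prop}\label{sufficient}
If $S$ has an admissible point $p$, then it contains a cylinder.
\end{prop}

\begin{proof}
The point $p$ is not small, so Lemma \ref{normal} applies. By Lemma \ref{square}, we may assume that $\lambda$ is not a square. For $d=1$, the types $D_5^+$ and $E_6^+$ are not admissible. So by Lemma \ref{nonsquare}, $\phi=z$ and $p$ is non-split of type $A_n$. Being admissible, $p$ satisfies the hypothesis of Lemma \ref{long}. Hence $c=h_0=h_1=0$ in \eqref{nfA}, and $q=w^2-\lambda v^2-h_2t^2$ is isotropic.

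If $d=2$, the chart $z=1$, with coordinates $w,v,x$, is the quadric $q(w,v,x)=h_3x+h_4$. So Lemma \ref{models}(2) applies.

If $d=1$, put $t:=xz$. After inverting $z$, the homogeneous coordinate ring of $S$ becomes
\[
k[w,v,t,z^{\pm1}]\big/\bigl(q(w,v,t)-z^3\bigr).
\]
This ring is free over $k[w,v,t,q^{-1}]$ with basis $1,z,z^2$. Since $w,v,t$ have degree $3$ and $z$ has degree $2$, its part of degree zero lies in $k[w,v,t,q^{-1}]$. Thus $S\cap\{z\ne0\}\simeq\bP^2\setminus\{q=0\}$, and Lemma \ref{models}(3) applies.
\end{proof}

\subsection{Proof of Theorem \ref{low}}

There are at most $9-d$ curves contracted by $\sigma$. A point which is large or of type $A_{2r+1}$ accounts for more than $(9-d)/2$ of them. So $S_{\kc}$ has at most one such point, and it is $k$-rational.

(1) A large point is admissible, so Proposition \ref{sufficient} applies.

(2) If the point is not of type $A_{2r+1}^{++}$, it is admissible. If it is of that type, its coefficient $\lambda$ is not a square, so $S$ has no split point by Lemma \ref{nonsquare}. No point satisfies (a) or (b) either. By Proposition \ref{necessary}, there is no cylinder.

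(3) Small points are not admissible, so Proposition \ref{necessary} applies.

(4) Here no point satisfies (a) or (b), so the vertex of any cylinder is split. Conversely, let $p'$ be a split point. If it is not small, it is admissible. If it is small, then $d=1$. As we are not in case (3), $S_{\kc}$ also has a point $p$ which is not small. At least four $(-2)$-curves lie over $p$, and at least two over $p'$, out of at most eight. So $p$ has no other conjugate, and it is $k$-rational. Take the equation \eqref{nf} at $p$. Since $p'$ is split, Lemma \ref{nonsquare} shows that $\lambda$ is a square. By Lemma \ref{square}, $S$ contains a cylinder. \qed

\section{Examples}\label{s6}

Let $\lambda\in k\setminus\{0\}$. Both surfaces below lie in $\bP(1,1,2,3)$. Their resolutions have eight $(-2)$-curves, so they have Picard rank one even over $\kc$.

\begin{eg}
The surface $w^2=\lambda(yz+x^3)^2+z^3$ has a point of type $A_8$. Its open set $z\ne0$ is the complement in $\bP^2$ of the pair of lines $w^2=\lambda v^2$, which contains a cylinder for every $\lambda$.
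\end{eg}

\begin{eg}
The surface $w^2=\lambda y^2z^2+z(z-x^2)^2$ has singularities $A_7+A_1$. If $\lambda$ is a square, Lemma \ref{square} gives the cylinder $z(w-\sqrt\lambda\,yz)\ne0$. Otherwise the first point is non-split of type $(A_7)'$, by the proof of Lemma \ref{long}, and there is no cylinder. For $k=\bC(t)$ and $\lambda=t$, we obtain the generic fiber of a del Pezzo fibration which has no vertical cylinder, but acquires one after a double cover of the base.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BW79} J. W. Bruce and C. T. C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. (2) \textbf{19} (1979), 245--256.

\bibitem{CPW16} I. Cheltsov, J. Park and J. Won, \emph{Cylinders in singular del Pezzo surfaces}, Compos. Math. \textbf{152} (2016), 1198--1224.

\bibitem{CT88} D. F. Coray and M. A. Tsfasman, \emph{Arithmetic on singular Del Pezzo surfaces}, Proc. London Math. Soc. (3) \textbf{57} (1988), 25--87.

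\bibitem{Cor00} A. Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, in: Explicit Birational Geometry of $3$-folds, London Math. Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000, 259--312.

\bibitem{Dol12} I. V. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge Univ. Press, 2012.

\bibitem{DKKW26} A. Dubouloz, I.-K. Kim, T. Kishimoto and J. Won, \emph{Cylinders in weighted Fano varieties}, preprint (2026), arXiv:2603.11490.

\bibitem{DK18} A. Dubouloz and T. Kishimoto, \emph{Cylinders in del Pezzo fibrations}, Israel J. Math. \textbf{225} (2018), 797--815.

\bibitem{Dur79} A. Durfee, \emph{Fifteen characterizations of rational double points and simple critical points}, Enseign. Math. \textbf{25} (1979), 131--163.

\bibitem{HW81} F. Hidaka and K. Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

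\bibitem{LNS26} D.-W. Lee, M. Nagaoka and M. Sawahara, \emph{Cylindricity of log del Pezzo surfaces in characteristic five}, preprint (2026), arXiv:2611.12341.

\bibitem{Saw23} M. Sawahara, \emph{Cylinders in weak del Pezzo fibrations}, Transform. Groups (2023), arXiv:1912.09016.

\bibitem{Saw24} M. Sawahara, \emph{Cylinders in canonical del Pezzo fibrations}, Ann. Inst. Fourier \textbf{74} (2024), 1--69, arXiv:2012.10062.

\bibitem{Tat75} J. Tate, \emph{Algorithm for determining the type of a singular fiber in an elliptic pencil}, in: Modular Functions of One Variable IV, Lecture Notes in Math. 476, Springer, 1975, 33--52.

\end{thebibliography}

\end{document}
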